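\documentclass[a4paper,11pt]{amsart}

\usepackage[top=30truemm,bottom=25truemm,left=35truemm,right=35truemm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\title[A short proof of inversion of adjunction]
{A short proof of inversion of adjunction for quotient singularities: semi-invariant case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14E18; Secondary 14E30, 14B05}
\keywords{minimal log discrepancy, twisted arc, hyperquotient singularity, LSC conjecture, PIA conjecture}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}

\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dv}{div}
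\DeclareMathOperator{\Der}{Der}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\oY}{\overline{Y}}

\begin{document}

\begin{abstract}
We give a short proof of the precise inversion of adjunction formula of Nakamura and Shibata for klt quotients of complete intersections cut out by semi-invariant equations.
It rests on a dimension count for twisted arcs in the ambient affine space and on the classical inversion of adjunction for plt pairs.
Their semi-continuity theorem follows as a consequence.
\end{abstract}

\maketitle

\section{Introduction}

Minimal log discrepancies measure the singularities that occur in the minimal model program.
Two basic conjectures about them concern lower semi-continuity (LSC) and precise inversion of adjunction (PIA).
The first is one of the two conjectures to which Shokurov \cite{Sho04} reduced the termination of flips.
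Our base field $k$ is algebraically closed of characteristic zero.

\begin{conj}[LSC conjecture, \cite{Amb99}]
For a log pair $(X,\fa)$, the function $x\mapsto \mld_x(X,\fa)$ on the closed points of $X$ is lower semi-continuous.
\end{conj}

\begin{conj}[PIA conjecture, {\cite[17.3.1]{Kol92}}]
For a log pair $(X,\fa)$ and a normal Cartier prime divisor $D$ with $\fa\cO_D\ne0$, the equality
$\mld_x(X,D,\fa)=\mld_x(D,\fa\cO_D)$ holds at all closed points $x\in D$.
\end{conj}

Ein, Musta\c{t}\u{a} and Yasuda \cite{EMY03} proved both statements for smooth varieties, and Ein and Musta\c{t}\u{a} \cite{EM04} for local complete intersections.
Nakamura \cite{Nak16} proved the LSC conjecture for quotient singularities.
Nakamura and Shibata then treated klt quotients of complete intersections, first for invariant equations \cite{NS22,NS25} and later for semi-invariant ones \cite{NS26a}.

The purpose of this paper is to give a short proof of the results of \cite{NS26a}.
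They concern the following situation.
\begin{itemize}
\item[$(\star)$]
A finite subgroup $G\subset {\rm GL}_N(k)$ of order $d$, without pseudo-reflections, acts on $V=\mathbb{A}^N_k$.
The quotient map $q\colon V\to X=V/G$ has branch locus $Z\subset X$.
The ideal of a subvariety $\oY\subset V$ of codimension $c$ is generated by $G$-semi-invariant polynomials $f_1,\dots,f_c$.
The quotient $Y=\oY/G$ is klt, and $\codim_Y(Y\cap Z)\ge2$.
\end{itemize}
Here a polynomial is \textit{semi-invariant} if $G$ acts on it by a character.
The main theorem is the following formula.

\begin{thm}[$=$ Theorem \ref{thm:PIA2}; {\cite[Theorem 7.1]{NS26a}}]\label{thm:main}
Assume $(\star)$. If $y\in Y$ is a closed point and $\fa$ is an $\mathbb{R}$-ideal sheaf on $X$ with $\fa\cO_Y\ne0$, then
\[
\mld_y(Y,\fa\cO_Y)=\mld_y\bigl(X,(f_1^d\cdots f_c^d)^{\frac1d}\fa\bigr).
\]
\end{thm}

It implies the PIA conjecture for klt Cartier divisors $D\subset Y$ with $\codim_D(D\cap Z)\ge2$ (Theorem \ref{thm:PIA3}), and the LSC conjecture for $Y$ (Theorem \ref{thm:LSC}).

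The proof in \cite{NS26a} computes the left-hand side on the arc spaces of auxiliary singular $k[t]$-schemes.
This requires a codimension theory for cylinders on such schemes and a comparison of their sheaves of differentials over $k[t^{1/d}]$.
One must also show that a certain cylinder contains arcs not lying in the singular locus, and this uses the theorems on rational connectedness in \cite{HM07} and \cite{GHS03}.

Another route has appeared recently.
Gongyo, Nakamura and Shibata \cite{GNS26} deduce precise inversion of adjunction for all dlt pairs from the LSC conjecture in one dimension higher.
They apply it to a singular hypersurface in $X\times\mathbb{A}^2$, so that \cite{Nak16} does not suffice as input.
The LSC conjecture is proved for hyperquotient singularities in \cite{NS26c}, again through arc spaces, and in general in Landi's preprint \cite{Lan26}, through motivic integration on Artin stacks.
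Proofs of the LSC conjecture and of precise inversion of adjunction for plt pairs are also announced in \cite{Liu26}, which we know only from the account in \cite{GNS26}.
These results are far more general than Theorem \ref{thm:main}.

Our proof of Theorem \ref{thm:main} uses no semi-continuity theorem, no rational connectedness and no arcs on $Y$ or $\oY$.
Its only inputs from birational geometry are log resolutions and the textbook facts recalled in Section \ref{section:pre}.
It has three steps.
\begin{enumerate}
\item
A divisor $E$ over $X$ with center $y$ gives an $N$-tuple of power series in $t^{1/d}$, called a twisted arc.
The log discrepancy of $E$ counts, up to a shift, the algebraic relations among the coefficients.
We prove this by linear algebra.
\item
Along a twisted arc, the exponents occurring in a semi-invariant $f_i$ lie in one class modulo $\mathbb{Z}$.
So $cm$ further relations raise the orders of all the $f_i$ by $m$.
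By Krull's principal ideal theorem, this does not increase the log discrepancy with respect to $(f_1^d\cdots f_c^d)^{1/d}\fa$.
\item
Since $Y$ is klt, the new arc has bounded contact with the exceptional divisors of a fixed log resolution.
For large $m$ its center must therefore lie on the strict transform of $Y$, where ordinary adjunction applies.
\end{enumerate}

Several of these ideas have earlier sources.
Twisted arcs are due to Denef and Loeser \cite{DL02} and Yasuda \cite{Yas04}.
Step (1) is a form of their change of variables formula and of the codimension formula in \cite{ELM04}; our proof by derivations is in the spirit of \cite{dFD20}.
Rescaling arcs and counting equations on contact loci go back to \cite{EMY03} and are also used in \cite{NS22}.
Step (3) is a higher-codimensional form of the argument in \cite[Proposition 4.3(2)]{GNS26}, where the valuations of high contact come from the LSC conjecture.
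The simplification here is that they can be produced directly, by cutting a cone in an affine space.

Section \ref{section:pre} contains preliminaries.
Sections \ref{section:setting}, \ref{section:order} and \ref{section:PIA} carry out the three steps, and Section \ref{section:LSC} derives the consequences.
The klt assumption enters only through Lemma \ref{lem:resol}(2).
The counterexample in \cite{NS26b} shows that the PIA conjecture fails without it.

\section*{Notation}

\begin{itemize}
\item Our terminology is that of \cite{KM98}. Varieties are integral, and klt varieties are normal and $\mathbb{Q}$-Gorenstein. Minimal log discrepancies are taken on varieties of positive dimension.
\item An $\mathbb{R}$-ideal sheaf is a formal product $\fa=\prod_r\fa_r^{\tau_r}$ of finitely many non-zero ideal sheaves, with $\tau_r\in\mathbb{R}_{>0}$. We write $\fa\cO_Y\ne0$ if $\fa_r\cO_Y\ne0$ for all $r$.
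\end{itemize}

\section{Preliminaries}\label{section:pre}

\subsection{Log pairs and log triples}\label{subsection:log}
Let $X$ be a normal $\mathbb{Q}$-Gorenstein variety, $\Delta$ an effective $\mathbb{Q}$-Cartier $\mathbb{Q}$-divisor and $\fa$ an $\mathbb{R}$-ideal sheaf.
For a prime divisor $E$ on a normal birational model $X'\to X$, put
\[
a_E(X,\Delta,\fa):=1+\ord_EK_{X'/X}-\ord_E\Delta-\ord_E\fa .
\]
We omit $\Delta$ or $\fa$ when it is trivial.
The infimum of these numbers over all $E$ whose center is a given closed point $x$ is $\mld_x(X,\Delta,\fa)$.
If $\dim X=1$, a negative infimum is replaced by $-\infty$.

A \textit{log resolution at $x$} is a proper birational morphism $\pi\colon X'\to X$ from a smooth variety, together with a simple normal crossing (snc) divisor $\sum D_j$, with two properties.
The divisor contains the exceptional locus and $\pi^{-1}(\operatorname{Supp}\Delta)$, and the ideals $\mathfrak{m}_x\cO_{X'}$ and $\fa_r\cO_{X'}$ define divisors supported on it.
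If $a_{D_j}(X,\Delta,\fa)<0$ for some $D_j$ meeting $\pi^{-1}(x)$, then $\mld_x(X,\Delta,\fa)=-\infty$. Otherwise
\[
\mld_x(X,\Delta,\fa)=\min\bigl\{a_{D_j}(X,\Delta,\fa)\ \big|\ \pi(D_j)=\{x\}\bigr\}
\]
(cf.\ \cite[Corollaries 2.31 and 2.32]{KM98}).

Let $q\colon X_1\to X$ be a finite surjective morphism of normal varieties which is \'etale in codimension one.
Then $(X,\Delta)$ is klt (resp.\ lc) if and only if $(X_1,q^*\Delta)$ is \cite[Proposition 5.20]{KM98}.

\subsection{Inversion of adjunction for plt pairs}
We need the following consequence of the Koll\'ar--Shokurov connectedness theorem.

\begin{thm}[{\cite[Theorem 5.50(1)]{KM98}}]\label{thm:IA}
Let $S$ be a normal Cartier prime divisor on a normal variety $W$.
Let $B$ be an effective $\mathbb{Q}$-divisor, not containing $S$, such that $K_W+S+B$ is $\mathbb{Q}$-Cartier.
If $(S,B|_S)$ is klt, then $(W,S+B)$ is plt near $S$.
\end{thm}

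\begin{lem}\label{lem:lc}
Let $p$ be a closed point of a smooth variety $V$.
Suppose that $f_1,\dots,f_c\in\mathfrak{m}_p$ define a subscheme $\oY$ which, near $p$, is a klt variety of codimension $c$.
Let $h\in\cO_{V,p}$ be non-zero on $\oY$.
Then $(V,\dv(f_1\cdots f_c)+\epsilon\dv h)$ is lc near $p$ for some rational $\epsilon>0$.
\end{lem}

\begin{proof}
We work near $p$.
Let $\oY_i$ be the complete intersection defined by $f_1,\dots,f_i$.
It is smooth at every smooth point of $\oY$.
By Krull's theorem, its singular locus therefore has codimension at least two, and so $\oY_i$ is normal.

Choose $\epsilon$ such that $(\oY,\epsilon\dv h|_{\oY})$ is klt.
For a rational $\theta\in(0,1)$, put $B_i:=\theta\dv(f_{i+1}\cdots f_c)+\epsilon\dv h$.
If $(\oY_i,B_i|_{\oY_i})$ is klt, then $(\oY_{i-1},\oY_i+B_i|_{\oY_{i-1}})$ is plt by Theorem \ref{thm:IA}.
Lowering the coefficient of $\oY_i$ to $\theta$, we see that $(\oY_{i-1},B_{i-1}|_{\oY_{i-1}})$ is klt.
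By descending induction, $(V,B_0)$ is klt near $p$.
Now let $\theta$ tend to $1$.
\end{proof}

\subsection{Codimension of a tuple of power series}
Let $K\supset k$ be a field.
For $z=(z_1,\dots,z_N)\in K[[t]]^N$ with $z_i=\sum_n z_{in}t^n$, define
\[
\codim(z):=\sup_{\ell\ge0}\ \bigl(N\ell-\operatorname{trdeg}_k k(z_{in}\mid 1\le i\le N,\ n<\ell)\bigr)\in\mathbb{Z}_{\ge0}\cup\{\infty\}.
\]
The expression in parentheses is non-decreasing in $\ell$.
We let the $k$-derivations $\delta\in\Der_k(K)$ act on series coefficientwise.

\begin{lem}\label{lem:linear}
Let $z,w\in K[[t]]^N$ and $M\in{\rm GL}_N(K((t)))$.
If $\delta w=M\,\delta z$ for all $\delta\in\Der_k(K)$, then $\codim(w)=\codim(z)+\ord_t\det M$.
\end{lem}

\begin{proof}
Put $L:=K[[t]]^N$ and $T_z:=\{\delta z\mid\delta\in\Der_k(K)\}$, which is a $K$-subspace of $L$.
In characteristic zero, the transcendence degree above equals the dimension of the image of $T_z$ in $L/t^\ell L$.
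Hence
\[
\codim(z)=\sup_\Lambda\ \dim_K L/(T_z+\Lambda),
\]
where $\Lambda$ runs over the $K[[t]]$-submodules of finite colength in $L$.
It suffices to use those contained in any given one.

We have $T_w=MT_z\subset L\cap ML$.
For $\Lambda\subset L\cap ML$, it follows that
\[
\dim\frac{L}{T_w+\Lambda}-\dim\frac{ML}{T_w+\Lambda}
=\dim\frac{L}{L\cap ML}-\dim\frac{ML}{L\cap ML}=\ord_t\det M,
\]
where the last equality is read off from the Smith normal form of $M$.
Since $ML/(T_w+\Lambda)\simeq L/(T_z+M^{-1}\Lambda)$, we conclude by taking the supremum over $\Lambda$.
\end{proof}

\section{Settings and twisted arcs}\label{section:setting}

Let $G$, $d$, $q\colon V=\Spec R\to X$ and $Z$ be as in $(\star)$.
Note that $q$ is \'etale in codimension one.
Fix a closed point $y\in X$, a point $p\in q^{-1}(y)$ and a primitive $d$-th root of unity $\xi$.
For each $\gamma\in G$ fixing $p$, choose once and for all affine coordinates $x_1,\dots,x_N$ centered at $p$ such that
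\[
\gamma(x_i)=\xi^{de_i}x_i,\qquad e_i\in\tfrac1d\mathbb{Z},\quad 0<e_i\le1 .
\]
We suppress their dependence on $\gamma$.

\begin{defi}
A \textit{twisted arc} over a field $K\supset k$ is a $k$-embedding $\alpha\colon k(V)\to K((t^{1/d}))$ such that $\alpha(k(X))\subset K((t))$ and the valuation $\ord_\alpha:=\ord_t\circ\,\alpha$ has center $p$ on $V$.
\end{defi}

Let $\sigma$ be the automorphism $t^{1/d}\mapsto\xi t^{1/d}$ of $K((t^{1/d}))$.
The embeddings $\sigma\alpha$ and $\alpha$ agree on $k(X)$, and $k(V)/k(X)$ is Galois.
So $\sigma\alpha=\alpha\gamma$ for a unique $\gamma\in G$, called the \textit{type} of $\alpha$.
It preserves $\ord_\alpha$, and hence fixes $p$.
For $g\in k(V)$ and $e\in\frac1d\mathbb{Z}$, we have
\begin{equation}\label{eq:class}
\gamma(g)=\xi^{de}g\quad\Longrightarrow\quad\alpha(g)\in t^eK((t)).
\end{equation}
In particular, $\alpha(x_i)=t^{e_i}z_i$ for some $z\in K[[t]]^N$. We define
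\[
A(\alpha):=\codim(z)+e_1+\cdots+e_N .
\]
For a prime divisor $D$ on a smooth model of $X$, we write $\ord_\alpha D\in\mathbb{Z}_{\ge0}$ for the order of a local equation of $D$ at the center of $\ord_\alpha$.

\begin{prop}\label{prop:A}
\begin{enumerate}
\item
Let $\bigl(\pi\colon X'\to X,\ \sum D_j\bigr)$ be a log resolution at $y$, defined over some neighborhood of $y$.
Then every twisted arc $\alpha$ satisfies
\[
A(\alpha)\ge\sum_j\ord_\alpha(D_j)\,a_{D_j}(X).
\]
\item
For every prime divisor $E$ over $X$ with center $y$, there is a twisted arc $\alpha$ such that $\ord_\alpha=\ord_E$ on $k(X)$ and $A(\alpha)=a_E(X)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $\eta\in X'$ be the center of $\ord_\alpha$, and let $D_1,\dots,D_s$ be the components through $\eta$.
Choose \'etale coordinates $u_1,\dots,u_N$ near $\eta$ such that $u_j$ defines $D_j$ for $j\le s$.
Put $\nu_j:=\ord_\alpha D_j$ for $j\le s$ and $\nu_j:=0$ for $j>s$.
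Then $\alpha(u_j)=t^{\nu_j}w_j$ for some $w\in K[[t]]^N$.
We prove the more precise formula
\begin{equation}\label{eq:A}
A(\alpha)=\codim(w)+\sum_{j\le s}\nu_j\,a_{D_j}(X).
\end{equation}

By the chain rule, $\delta w=M\,\delta z$ for all $\delta\in\Der_k(K)$, where
\[
M_{ji}:=t^{e_i-\nu_j}\,\alpha(\partial u_j/\partial x_i).
\]
Since $u_j$ is $G$-invariant, the type $\gamma$ of $\alpha$ multiplies $\partial u_j/\partial x_i$ by $\xi^{-de_i}$.
Thus $M_{ji}\in K((t))$ by \eqref{eq:class}.

Put $J:=\det(\partial u_j/\partial x_i)\ne0$.
The form
\[
(dx_1\wedge\cdots\wedge dx_N)^{\otimes d}=J^{-d}(du_1\wedge\cdots\wedge du_N)^{\otimes d}
\]
is $G$-invariant and generates $\cO_X(dK_X)$.
So $J^{-d}$ is a local equation of $dK_{X'/X}$ at $\eta$, and $-\ord_\alpha J=\sum_{j\le s}\nu_j(a_{D_j}(X)-1)$.
Therefore
\[
\ord_t\det M=\sum_ie_i-\sum_j\nu_j+\ord_\alpha J=\sum_ie_i-\sum_{j\le s}\nu_j\,a_{D_j}(X),
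\]
and Lemma \ref{lem:linear} gives \eqref{eq:A}.

(2) Take a log resolution with $E=D_1$, and coordinates $u_j$ as above at the generic point $\eta$ of $E$.
Let $w_1,\dots,w_N$ be power series whose coefficients are independent variables, and let $K$ be an algebraic closure of the field that these generate over $k$.
The \'etale map $(u_1,\dots,u_N)$ sends $\eta$ to the generic point of the first coordinate hyperplane of $\mathbb{A}^N$.
By Hensel's lemma, the $K[[t]]$-point $(tw_1,w_2,\dots,w_N)$ of $\mathbb{A}^N$ lifts to a local homomorphism $\cO_{X',\eta}\to K[[t]]$.
The uniformizer $u_1$ is sent to an element of order one.
We thus obtain an embedding $k(X)\to K((t))$ inducing $\ord_E$.

The compositum of $k(V)$ and $K((t))$ has degree dividing $d$ over $K((t))$, because $k(V)/k(X)$ is Galois of degree $d$.
By Puiseux's theorem, the embedding extends to $\alpha\colon k(V)\to K((t^{1/d}))$.
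The center of $\ord_\alpha$ on $V$ lies over $y$, and after composing with an element of $G$ we may assume that it is $p$.
Then $\alpha$ is a twisted arc with $s=1$, $\nu_1=1$ and $\codim(w)=0$.
Hence $A(\alpha)=a_E(X)$ by \eqref{eq:A}.
\end{proof}

\section{Raising the orders of the equations}\label{section:order}

We continue with the setting of Section \ref{section:setting}.

\begin{prop}\label{prop:raise}
Let $f_1,\dots,f_c\in R$ be non-zero semi-invariants vanishing at $p$, and let $\fa$ be an $\mathbb{R}$-ideal sheaf on $X$.
Let $\alpha$ be a twisted arc with $A(\alpha)<\infty$.
For every integer $m\ge1$, there is a twisted arc $\beta$ such that
\[
A(\beta)\le A(\alpha)+cm,\qquad \ord_\beta\fa\ge\ord_\alpha\fa,\qquad \ord_\beta f_i\ge\ord_\alpha f_i+m\quad(1\le i\le c).
\]
\end{prop}

\begin{proof}
Let $\gamma$ be the type of $\alpha$, and write $\alpha(x_i)=t^{e_i}z_i$.
For $1\le i\le N$ and $n\ge0$, let $\zeta_{in}$ be a variable of weight $e_i+n>0$.
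Substituting $x_i=\sum_n\zeta_{in}t^{e_i+n}$ into $g\in R$ gives a series $\sum_b g^{(b)}t^b$.
Its coefficient $g^{(b)}$ is a weighted homogeneous polynomial of weight $b$ in the $\zeta_{in}$.
As in \eqref{eq:class}, we have $f_i^{(b)}=0$ unless $b\equiv\ord_\alpha f_i\pmod{\mathbb{Z}}$.

Let $\Gamma\subset R$ be a finite set consisting of the $f_i$ and of non-zero generators of each factor $\fa_r\subset R^G$ of $\fa$.
Consider two finite sets of polynomials:
\begin{itemize}
\item[(i)] the $g^{(b)}$ with $g\in\Gamma$ and $b<\ord_\alpha g$;
\item[(ii)] the $f_i^{(b)}$ with $1\le i\le c$ and $b-\ord_\alpha f_i\in\{0,1,\dots,m-1\}$.
\end{itemize}
Choose $\ell$ so that they involve only the $\zeta_{in}$ with $n<\ell$.

The zero set of (i) in $\mathbb{A}^{N\ell}$ contains the $K$-point $(z_{in})_{n<\ell}$.
So it has an irreducible component $W$ of codimension at most $\codim(z)$.
This component is stable under the $\mathbb{G}_m$-action with the positive weights $d(e_i+n)$, and hence contains the origin.
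The at most $cm$ polynomials in (ii) have positive weight, so they vanish at the origin too.
Their zero set in $W$ is therefore non-empty.
By Krull's theorem, any irreducible component $C$ of it has codimension at most $\codim(z)+cm$ in $\mathbb{A}^{N\ell}$.

Let $K':=k(C)(\zeta_{in}\mid n\ge\ell)$, and let $z'_{in}\in K'$ be the image of $\zeta_{in}$.
Then $\codim(z')=\codim C$.
Define $\beta\colon R\to K'[[t^{1/d}]]$ by $\beta(x_i):=\sum_nz'_{in}t^{e_i+n}$.
If $\beta(g)=0$, then applying $\partial/\partial\zeta_{i\ell}$ gives $t^{e_i+\ell}\beta(\partial g/\partial x_i)=0$.
So $\ker\beta$ is a proper ideal stable under all partial derivatives, and hence it is zero.
As $\sigma\beta=\beta\gamma$ and $e_i>0$, the extension of $\beta$ to $k(V)$ is a twisted arc of type $\gamma$.
We have
\[
A(\beta)=\codim C+\sum_i e_i\le A(\alpha)+cm .
\]
The other inequalities hold because (i) and (ii) vanish on $C$.
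\end{proof}

\section{PIA formula for hyperquotient singularities}\label{section:PIA}

Let $f_1,\dots,f_c\in R$ be semi-invariants, where $c<N$. Put
\[
\oY:=\Spec R/(f_1,\dots,f_c),\quad Y:=\oY/G\subset X,\quad H_i:=\tfrac1d\dv(f_i^d),\quad H:=\sum_iH_i .
\]
Here $f_i^d$ is a function on $X$, and $q^*H_i=\dv f_i$.
For use in Theorem \ref{thm:PIA3}, we impose only a local form of $(\star)$ at a closed point $y\in Y$.
\begin{itemize}
\item[$(\star)_y$] In a neighborhood of $y$, the scheme $Y$ is a klt variety of dimension $N-c$ and $\codim_Y(Y\cap Z)\ge2$.
\end{itemize}
Let $\fa$ be an $\mathbb{R}$-ideal sheaf on $X$ with $\fa\cO_{Y,y}\ne0$.

We replace $X$ by an affine neighborhood of $y$ on which these conditions hold.
This does not affect the twisted arcs.
Outside $q^{-1}(Z)$ the group $G$ acts freely, so $\oY\to Y$ is \'etale in codimension one.
Hence the complete intersection $\oY$ is regular in codimension one, and so it is normal.
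It is klt by Subsection \ref{subsection:log}.

At the generic point of $Y$, the map $q$ is \'etale and $\oY$ is smooth.
There the $H_i$ are smooth divisors meeting transversally along $Y$.
We can therefore choose $h\in\cO(X)$ with $h(y)=0$ and $h|_Y\ne0$ such that $U:=\{h\ne0\}$ has the following properties.
It is disjoint from $Z$ and from the cosupport of $\fa$.
The $H_i|_U$ are smooth prime divisors with normal crossings, and their intersection is $Y\cap U$.

Take a log resolution $\pi\colon X'\to X$ of $(X,H+\dv h,\fa)$ at $y$ which is an isomorphism over $U$.
To obtain one, blow up $\mathfrak{m}_y\prod_r\fa_r$ and apply \cite[Theorem 10.45]{Kol13}.
Its snc divisor is $\sum_iS_i+\sum_jF_j$, where $S_i$ is the closure of $H_i|_U$ and the $F_j$ are the components of $\pi^*\dv h$.
By the snc property, $Y':=S_1\cap\cdots\cap S_c$ is smooth and has no component inside $\bigcup F_j$.
So $Y'$ is the strict transform of $Y$, and $\bigl(Y'\to Y,\ \sum F_j|_{Y'}\bigr)$ is a log resolution of $(Y,\fa\cO_Y)$ at $y$.

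\begin{lem}\label{lem:resol}
\begin{enumerate}
\item
If $P$ is an irreducible component of $F_j\cap Y'$, then $a_P(Y,\fa\cO_Y)=a_{F_j}(X,H,\fa)$.
Moreover, $\pi(P)=\{y\}$ if and only if $\pi(F_j)=\{y\}$.
\item
If $F_j$ meets $\pi^{-1}(y)$, then $a_{F_j}(X,H)>0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Put $\omega:=dx_1\wedge\cdots\wedge dx_N/(f_1\cdots f_c)$.
Then $\omega^{\otimes d}$ descends to a generator of $\cO_X(d(K_X+H))$.
On $X'$ it has order $-d$ along each $S_i$ and order $d(a_{F_j}(X,H)-1)$ along $F_j$.
So its residue on $Y'$ has order $d(a_{F_j}(X,H)-1)$ along $P$.

On the other hand, the residue of $\omega$ on $\oY$ generates the canonical sheaf of this complete intersection.
Since $\oY\to Y$ is \'etale in codimension one, its $d$-th power descends to a generator of $\cO_Y(dK_Y)$.
This generator agrees with the residue on $Y'$, as one sees over $U$.
Hence $a_P(Y)=a_{F_j}(X,H)$.
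Finally, $F_j$ meets $Y'$ transversally, and no other $F_{j'}$ contains $P$.
Thus $\ord_P$ and $\ord_{F_j}$ take the same values on $\fa$ and on $\mathfrak{m}_y$.

(2) By Lemma \ref{lem:lc}, for some $\epsilon>0$ the pair $(V,q^*(H+\epsilon\dv h))$ is lc near the finite set $q^{-1}(y)$.
So $(X,H+\epsilon\dv h)$ is lc near $y$, and $a_{F_j}(X,H)\ge\epsilon\ord_{F_j}h>0$.
\end{proof}

\begin{thm}\label{thm:PIA}
Under the assumptions above, $\mld_y(X,H,\fa)=\mld_y(Y,\fa\cO_Y)$.
\end{thm}

\begin{proof}
Put $\mu:=\mld_y(Y,\fa\cO_Y)$.
By Lemma \ref{lem:resol}(1) and the formula in Subsection \ref{subsection:log}, we have $\mld_y(X,H,\fa)\le\mu$.
We may thus assume $\mu\ge0$, so that $(Y,\fa\cO_Y)$ is lc near $y$.
Let $E$ be a prime divisor over $X$ with center $y$.
We must show that $a_E(X,H,\fa)\ge\mu$.

Let $\alpha$ be the twisted arc given by Proposition \ref{prop:A}(2).
For $m\ge1$, let $\beta$ be the twisted arc given by Proposition \ref{prop:raise}.
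Let $\eta\in\pi^{-1}(y)$ be the center of $\ord_\beta$ on $X'$, and put $\nu_j:=\ord_\beta F_j$.
This integer is positive exactly when $\eta\in F_j$.
We have
\begin{equation}\label{eq:fi}
m\le\ord_\beta f_i=\ord_\beta S_i+\sum_j\nu_j\ord_{F_j}H_i .
\end{equation}
Since $a_{S_i}(X)=1$, Propositions \ref{prop:A}(1) and \ref{prop:raise} give
\begin{equation}\label{eq:bound}
\sum_j\nu_j\,a_{F_j}(X,H)\le A(\beta)-\sum_i\ord_\beta f_i\le A(\alpha)-\sum_i\ord_\alpha f_i=a_E(X,H).
\end{equation}
Subtracting $\sum_j\nu_j\ord_{F_j}\fa=\ord_\beta\fa\ge\ord_E\fa$, we also obtain
\begin{equation}\label{eq:final}
\sum_j\nu_j\,a_{F_j}(X,H,\fa)\le a_E(X,H,\fa).
\end{equation}

By Lemma \ref{lem:resol}(2) and \eqref{eq:bound}, the $\nu_j$ are bounded independently of $m$.
For large $m$, \eqref{eq:fi} therefore forces $\ord_\beta S_i>0$ for all $i$, that is, $\eta\in Y'$.
Fix such an $m$.
Every $F_j$ with $\nu_j>0$ now meets $Y'$ at a point over $y$, so $a_{F_j}(X,H,\fa)\ge0$ by Lemma \ref{lem:resol}(1).
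At least one of these $F_j$ is contained in $\pi^{-1}(y)$.
For this one we have $\nu_j\ge1$ and, by the same lemma, $a_{F_j}(X,H,\fa)\ge\mu$.
Hence the left-hand side of \eqref{eq:final} is at least $\mu$.
\end{proof}

\section{PIA conjecture and LSC conjecture}\label{section:LSC}

\begin{thm}\label{thm:PIA2}
Assume $(\star)$. If $y\in Y$ is a closed point and $\fa$ is an $\mathbb{R}$-ideal sheaf on $X$ with $\fa\cO_Y\ne0$, then
\[
\mld_y(Y,\fa\cO_Y)=\mld_y\bigl(X,(f_1^d\cdots f_c^d)^{\frac1d}\fa\bigr).
\]
\end{thm}

\begin{proof}
Condition $(\star)_y$ holds, and the right-hand side equals $\mld_y(X,H,\fa)$ by the definition of $H$.
So this is Theorem \ref{thm:PIA}.
\end{proof}

The two remaining results are deduced as in \cite{NS26a}.

\begin{thm}[{\cite[Theorem 7.3]{NS26a}}]\label{thm:PIA3}
Assume $(\star)$.
Let $D\subset Y$ be a Cartier prime divisor which is klt at a closed point $y\in D$ and satisfies $\codim_D(D\cap Z)\ge2$.
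If $\fa$ is an $\mathbb{R}$-ideal sheaf on $Y$ with $\fa\cO_D\ne0$, then
\[
\mld_y(Y,D,\fa)=\mld_y(D,\fa\cO_D).
\]
\end{thm}

\begin{proof}
Lift $\fa$ to an $\mathbb{R}$-ideal sheaf $\fb$ on $X$, and choose $g\in R^G$ restricting to a local equation of $D$ at $y$.
Taking invariants is exact, so $(R/(f_1,\dots,f_c,g))^G=\cO(Y)/(g)$.
Thus $f_1,\dots,f_c,g$ satisfy $(\star)_y$, with $D$ in place of $Y$.
Applying Theorem \ref{thm:PIA} to $Y$ and to $D$, we get
\[
\mld_y(Y,D,\fa)=\mld_y(X,H,g\fb)=\mld_y(X,H+\dv g,\fb)=\mld_y(D,\fa\cO_D).\qedhere
\]
\end{proof}

\begin{thm}[{\cite[Theorem 7.4]{NS26a}}]\label{thm:LSC}
Assume $(\star)$.
For every $\mathbb{R}$-ideal sheaf $\fb$ on $Y$, the function $y\mapsto\mld_y(Y,\fb)$ on the closed points of $Y$ is lower semi-continuous.
\end{thm}

\begin{proof}
Lift $\fb$ to an $\mathbb{R}$-ideal sheaf $\fa$ on $X$.
By Theorem \ref{thm:PIA2}, our function is the restriction to $Y$ of $x\mapsto\mld_x\bigl(X,(f_1^d\cdots f_c^d)^{1/d}\fa\bigr)$.
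The latter is lower semi-continuous, because the LSC conjecture holds for every $\mathbb{R}$-ideal sheaf on a variety with quotient singularities \cite[Corollary 1.3]{Nak16}.
\end{proof}

\end{document}
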